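\documentclass[11pt]{amsart}

\swapnumbers

\usepackage{amssymb,amsfonts}
\usepackage[mathscr]{eucal}

\title{A short proof that $\Theta$-spaces are cartesian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}
\newcommand{\ra}{\rightarrow}
\newcommand{\dfn}{\textbf}
\newcommand{\sPsh}{s\mathrm{PSh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Se}{\mathrm{Se}}
\newcommand{\Cpt}{\mathrm{Cpt}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}

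\begin{document}

\begin{abstract}
Rezk proved that the $\Theta$ construction carries cartesian
presentations to cartesian presentations, so that the model categories
of $(n+k,n)$-$\Theta$-spaces are cartesian.  We give a short proof of
this theorem in its full generality.  The Segal maps are handled by two
applications of a Mayer--Vietoris lemma, and the completeness map by an
explicit retraction.  No result about Segal spaces or quasicategories is
assumed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the main theorem
of Rezk's paper \cite{Rez10a}, according to which his model categories
of weak $n$-categories are compatible with cartesian products.  The
proof relies only on general facts about simplicial presheaves, all of
which are listed in \S\ref{subsec:background}.  In particular it does
not assume the special case of complete Segal spaces \cite{Rez01}, which
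it reproves.

\subsection{Presentations and the $\Theta$ construction}

A \dfn{presentation} $(C,\cS)$ consists of a small category $C$ together
with a set $\cS$ of maps of simplicial presheaves on $C$.  It determines
a model category $\sPsh(C)^\inj_\cS$, the left Bousfield localization of
the injective model structure at $\cS$.  From $(C,\cS)$ Rezk builds a
second presentation $(\Theta C,\cS_\Theta)$.  Here $\Theta C$ is
Berger's wreath product of $\Delta$ with $C$ \cite{Ber07}, and
\[
\cS_\Theta=\Se_C\cup\Cpt_C\cup V[1](\cS)
\]
consists of the Segal maps, one completeness map $E\ra1$, and the
suspensions of the maps in $\cS$.  The definitions are recalled in
\S\ref{sec:nerves}.  The result to be proved is
\cite[Thms.~1.4 and 8.1]{Rez10a}.

\begin{thm}[Rezk]\label{thm:main}
For every presentation $(C,\cS)$ such that $\sPsh(C)^\inj_\cS$ is a
cartesian model category, the model category
$\sPsh(\Theta C)^\inj_{\cS_\Theta}$ is cartesian as well.
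\end{thm}

Iterating, one finds that the model categories of
$(n+k,n)$-$\Theta$-spaces are cartesian \eqref{cor:theta-n}.

\subsection{Outline of the argument}

One has to show that $t\times Z$ is a weak equivalence for each
$t\in\cS_\Theta$ and each representable $Z$.  There are three kinds of
map $t$.
\begin{enumerate}
\item \emph{Segal maps} (\S\ref{sec:segal}).  A product of two
  representables is a labelled grid $[m]\times[n]$, and it is enough to
  show that the grid can be cut along a column.  For a chain which meets
  the column, this is the Segal condition.  The star of a set of points
  of the column is a union of such chains, and the grid is a union of
  such stars.  Both families are closed under intersection, so the claim
  passes from chains to stars, and from stars to the grid.
\item \emph{The completeness map} (\S\ref{sec:complete}).  Dividing each
  edge of $Z$ into three produces a retraction onto $E\times Z$.  By
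  (1), it shows that $E\times Z$ is a retract, in the homotopy category,
  of $Z$ with a copy of $E$ attached at each vertex.  These copies can
  be collapsed.
\item \emph{Suspensions} (\S\ref{sec:suspension}).  On each chain of the
  grid, the claim follows from the hypothesis on $(C,\cS)$.
\end{enumerate}

\subsection{Relation to earlier work}

Rezk's treatment of the Segal maps \cite[\S6]{Rez10a} uses a theory of
``covers'' of a simplex and a homotopy colimit over a poset of lattice
paths.  As corrected in \cite{Rez10b}, following an idea of Dwyer, it
depends on showing that this poset is contractible.  His treatment of
completeness \cite[\S7]{Rez10a} develops enriched homotopy categories
and fully faithful and essentially surjective maps of Segal objects.  It
also imports the hard theorem \cite[Thm.~6.2]{Rez01} that $E$
corepresents the space of homotopy equivalences in a Segal space.  The
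contribution of this note is to replace the first of these arguments by
\eqref{lemma:cut} and the second by the proof of \eqref{prop:complete}.
None of the machinery just mentioned is then needed.

The other ingredients come from Rezk, and are reproved here.  They are
the criterion \eqref{lemma:criterion}, the functor $V$ and its
properties \eqref{prop:spine} and \eqref{prop:labels}, and the idea of
decomposing a product of simplices into chains; see
\cite[\S\S2, 4--6, 8]{Rez10a}.  The proof of \eqref{prop:suspension}
is a variant of the argument in \cite[\S8]{Rez10a}.  The retraction in
\S\ref{sec:complete} is modelled on Joyal's way of exhibiting an inner
horn as a retract of a pushout product \cite[Prop.~2.3.2.1]{Lur09}.
Splitting off one edge of a spine at a time is a standard device, used
for instance in \cite[\S5]{BLR26}.

There is a parallel theory for presheaves of sets, due to Oury
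\cite{Our10} and Gindi \cite{Gin18}.  There the compatibility with
products is proved by means of anodyne extensions, for a special class
of Reedy categories $C$.

\section{Local equivalences and cartesian presentations}

In this section we fix a presentation $(D,\cT)$, recall the facts we
take for granted, and prove two formal lemmas.

\subsection{Background}\label{subsec:background}

We write $\sPsh(D)$ for the category of simplicial presheaves on $D$,
$Fd$ for the presheaf represented by $d$, $1$ and $\varnothing$ for the
terminal and initial presheaves, and $\Map$ for the simplicial mapping
space.  The injective model structure is a simplicial model structure
whose cofibrations are the monomorphisms and whose weak equivalences are
the levelwise ones.

An injective fibrant $X$ is \dfn{$\cT$-fibrant} if $\Map(t,X)$ is a weak
equivalence for all $t\in\cT$.  We write $\overline\cT$ for the class of
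maps $f$ such that $\Map(f,X)$ is a weak equivalence for all
$\cT$-fibrant $X$.  This class grows with $\cT$.  The model category
$\sPsh(D)^\inj_\cT$ has the monomorphisms as cofibrations and
$\overline\cT$ as weak equivalences
\cite[Props.~A.2.8.2 and A.3.7.3]{Lur09}.  Homotopy colimits are formed
levelwise, by the Bousfield--Kan formula.  We use the following standard
facts.
\begin{enumerate}
\item[(H1)] The class $\overline\cT$ contains $\cT$ and the levelwise
  weak equivalences.  It consists exactly of the maps which become
  invertible in the homotopy category of $\sPsh(D)^\inj_\cT$, and so has
  the two-out-of-three property.
\item[(H2)] The class $\overline\cT$ is closed under coproducts and
  homotopy colimits.  If a map between two spans, each with a monic leg,
  has its three components in $\overline\cT$, then the induced map of
  pushouts is in $\overline\cT$.  (Indeed $\Map(-,X)$ turns these
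  constructions into homotopy limits.)
\item[(H3)] For each $A\in\sPsh(D)$ there is a small diagram
  $(A^i)_{i\in I}$ of objects of the form $Fd\times\Delta^k$, with a
  cocone $A^i\ra A$, such that $\hocolim_I A^i\ra A$ is a levelwise weak
  equivalence \cite[Prop.~2.9]{Dug01}.
\end{enumerate}

\subsection{A Mayer--Vietoris lemma}

Given $f\colon X\ra Y$, call a subobject $U\subseteq Y$ \dfn{good} for
$f$ if the map $f^{-1}U\ra U$ is in $\overline\cT$.

\begin{lemma}\label{lemma:mv}
Let $U_1,\dots,U_r\subseteq Y$, with $r\geq1$.  If the intersection of
every nonempty subfamily is good for $f$, then so is
$U_1\cup\dots\cup U_r$.
\end{lemma}
\begin{proof}
A union of two subobjects is their pushout over their intersection, and
$f^{-1}$ preserves unions and intersections.  So the case $r=2$ follows
from (H2).  For $r>2$, put $U=U_1\cup\dots\cup U_{r-1}$.  By induction
both $U$ and $U\cap U_r=\bigcup_{i<r}(U_i\cap U_r)$ are good, and the
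case $r=2$ applies to $U$ and $U_r$.
\end{proof}

\subsection{Cartesian presentations}

A model category is \dfn{cartesian} if it is cartesian closed, its
terminal object is cofibrant, and the pushout product of two
cofibrations is a cofibration, which is acyclic if either of them is.
We call $(D,\cT)$ \dfn{cartesian} if it satisfies the conditions of the
next lemma.

\begin{lemma}\label{lemma:criterion}
The following are equivalent.
\begin{enumerate}
\item The model category $\sPsh(D)^\inj_\cT$ is cartesian.
\item $t\times Fd\in\overline\cT$ for all $t\in\cT$ and all objects $d$
  of $D$.
\item $f\times Z\in\overline\cT$ for all $f\in\overline\cT$ and all
  $Z\in\sPsh(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) holds, then $-\times Fd$ is left Quillen.  All objects are
cofibrant, so it preserves weak equivalences, giving (2).

Assume (2).  Products preserve levelwise weak equivalences and homotopy
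colimits in each variable, so (H1)--(H3) give $t\times Z\in\overline\cT$
for all $t\in\cT$ and all $Z$.  Let $X$ be $\cT$-fibrant.  The function
object $X^Z$ is injective fibrant, because $-\times Z$ preserves
monomorphisms and levelwise weak equivalences.  It is $\cT$-fibrant,
because $\Map(t,X^Z)\cong\Map(t\times Z,X)$.  Hence
$\Map(f\times Z,X)\cong\Map(f,X^Z)$ is a weak equivalence for all
$f\in\overline\cT$, which is (3).

Assume (3).  The pushout product $h$ of monomorphisms $f\colon A\ra A'$
and $g\colon B\ra B'$ is a monomorphism.  If $f\in\overline\cT$, then
$f\times B'\in\overline\cT$ is a pushout of the acyclic cofibration
$f\times B$ followed by $h$, so $h\in\overline\cT$.  The other
requirements in (1) are clear.
\end{proof}

\section{Nerves and the $\Theta$ construction}\label{sec:nerves}

From now on $C$ is an arbitrary small category.  In this section we
describe the maps of $\cS_\Theta$ in terms of nerves of enriched
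categories, and establish the two properties of the functor $V$ that we
need.

\subsection{The category $\Theta C$}

An object of $\Theta C$ is a list $[m](c_1,\dots,c_m)$ of $m\geq0$
objects of $C$.  A morphism $[m](c_1,\dots,c_m)\ra[n](d_1,\dots,d_n)$
consists of a map $\delta\colon[m]\ra[n]$ in $\Delta$ and maps
$f_{ij}\colon c_i\ra d_j$ for $\delta(i-1)<j\leq\delta(i)$.  Morphisms
are composed by composing the $\delta$'s and the $f$'s.  The object
$[0]$ is terminal.

\subsection{Nerves}

A small category $\mathbb A$ enriched in $(\sPsh(C),\times)$ has a
\dfn{nerve} $N\mathbb A\in\sPsh(\Theta C)$, given by
\[
N\mathbb A\bigl([q](c_1,\dots,c_q)\bigr)
=\coprod_{x_0,\dots,x_q\in\operatorname{ob}\mathbb A}\ \prod_{i=1}^q
\mathbb A(x_{i-1},x_i)(c_i).
\]
A morphism $(\delta,\{f_{ij}\})$ acts by restricting along the $f_{ij}$
and then composing in $\mathbb A$.  The functor $N$ preserves products.
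We call $x_0,\dots,x_q$ the \dfn{vertices} of the corresponding summand.

If $Y=N\mathbb A$ and $S$ is a set of objects, let $Y_S\subseteq Y$ be
the nerve of the full subcategory on $S$.  It consists of the summands
all of whose vertices are in $S$, so $Y_S\cap Y_{S'}=Y_{S\cap S'}$.

Given $A_1,\dots,A_m\in\sPsh(C)$, consider the enriched category with
objects $0,\dots,m$ in which the hom object from $i$ to $j$ is
$A_{i+1}\times\dots\times A_j$ for $i\leq j$ and $\varnothing$ for
$i>j$, composition being concatenation.  Its nerve is Rezk's
$V[m](A_1,\dots,A_m)$.  We abbreviate it to $V[m](A)$, and call the
$A_j$ its \dfn{labels}.  Explicitly,
\begin{equation}\label{eq:V}
V[m](A)\bigl([q](c_1,\dots,c_q)\bigr)
=\coprod_{\delta\colon[q]\ra[m]}\ \prod_{i=1}^q\
\prod_{\delta(i-1)<j\leq\delta(i)}A_j(c_i).
\end{equation}
In particular $V[m](Fc_1,\dots,Fc_m)$ is the presheaf represented by
$[m](c_1,\dots,c_m)$, and $V[0]=1$.

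The \dfn{spine} $G[m](A)\subseteq V[m](A)$ consists of the summands with
$\delta(q)\leq\delta(0)+1$.  For $m\geq1$ it is the union of the
\dfn{edges} $V[m](A)_{\{j-1,j\}}\cong V[1](A_j)$, glued end to end.  For
$m\leq1$ it is all of $V[m](A)$.

\subsection{The set $\cS_\Theta$}

Let $E$ be the nerve of the enriched category with two objects $a,b$ and
all hom objects equal to $1$.  (In \cite{Rez10a} this presheaf is called
$T_\#E$.)  The three parts of $\cS_\Theta$ are as follows.
\begin{itemize}
\item $\Se_C$ is the set of spine inclusions $G[m](A)\ra V[m](A)$ with
  $m\geq2$ and all labels representable.
\item $\Cpt_C$ consists of the map $E\ra1$.
\item $V[1](\cS)$ is the set of maps $V[1](s)$ with $s\in\cS$.
\end{itemize}

\subsection{Chains in a product}\label{subsec:chains}

The product $Y=V[m](A)\times V[n](B)$ is the nerve of an enriched
category whose objects form the poset $P=[m]\times[n]$.  In this
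category the hom object from $x$ to $y$ is $\varnothing$ unless
$x\leq y$, and is $1$ if $x=y$.  Composition is an isomorphism for every
triple $x\leq y\leq z$.  Calling a totally ordered subset of $P$ a
\dfn{chain}, we see the following.
\begin{enumerate}
\item The vertices of any nonempty summand of $Y$ form a chain.
\item For a chain $S=\{z_0<\dots<z_p\}$ we have
  $Y_S\cong V[p](H_1,\dots,H_p)$, naturally in the labels, where $H_l$
  is the hom object from $z_{l-1}$ to $z_l$.
\end{enumerate}

\subsection{Two properties of $V$}

\begin{prop}\label{prop:spine}
The spine inclusion $G[m](A)\ra V[m](A)$ is in $\overline{\Se_C}$ for
arbitrary labels $A_1,\dots,A_m$.
\end{prop}
\begin{proof}
Suppose first that each label is representable or empty.  Breaking the
list at the empty labels writes the inclusion as a coproduct of
identities and elements of $\Se_C$, so (H2) applies.

We now remove this restriction from one label at a time.  Fix all labels
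but one, and write $\Phi(B)\subseteq\Psi(B)$ for the spine inclusion as
a functor of the remaining label $B$.  Assuming that it is in
$\overline{\Se_C}$ when $B$ is representable or empty, we must show that
it is so for all $B$.

Each label occurs at most once in each summand of \eqref{eq:V}.  So at
each object of $\Theta C$, both $\Phi(B)$ and $\Psi(B)$ are, naturally
in $B$, coproducts of spaces of the forms $L\times B(c)$ and $L$, with
$L$ and $c$ independent of $B$.  In particular $\Phi$ and $\Psi$
preserve levelwise weak equivalences, so the assumption extends to
$B=Fc\times\Delta^k$.

For general $B$, choose $(B^i)_{i\in I}$ as in (H3), and adjoin to $I$ a
new initial object with value $\varnothing$.  This does not change
$\hocolim_IB^i$, and it makes the classifying space $|I|$ contractible.
On the two kinds of summand, the map $\hocolim_I\Phi(B^i)\ra\Phi(B)$ is
\[
L\times\hocolim_IB^i(c)\ra L\times B(c)
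\qquad\text{or}\qquad L\times|I|\ra L.
\]
It is therefore a levelwise weak equivalence, and the same holds for
$\Psi$.  We conclude by (H1) and (H2).
\end{proof}

\begin{prop}\label{prop:labels}
Let $(C,\cS)$ be any presentation.  If $s_1,\dots,s_p\in\overline\cS$,
then $V[p](s_1,\dots,s_p)\in\overline{\cS_\Theta}$.
\end{prop}
\begin{proof}
The case $p=0$ is trivial.  Consider $p=1$.  The value of $V[1](A)$ at
$[q](c_1,\dots,c_q)$ is $1\amalg1\amalg\coprod_iA(c_i)$.  Thus $V[1]$,
viewed as a functor to presheaves under $V[1](\varnothing)=1\amalg1$,
preserves colimits, simplicial tensors, monomorphisms and levelwise weak
equivalences.  So it is a simplicial left Quillen functor for the
injective structures.  Write $(X,x,y)\mapsto M_X(x,y)$ for its right
adjoint.

If $X$ is injective fibrant then so is $M_X(x,y)$, and
\[
\Map(V[1](A),X)\ra X[0]\times X[0]
\]
is a Kan fibration with fiber $\Map(A,M_X(x,y))$ over $(x,y)$.  Hence,
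for any map $s$, the map $\Map(V[1](s),X)$ is a weak equivalence if and
only if all the maps $\Map(s,M_X(x,y))$ are.  Now let $X$ be
$\cS_\Theta$-fibrant.  Taking $s\in\cS$ shows that every $M_X(x,y)$ is
$\cS$-fibrant.  Taking $s\in\overline\cS$ then shows that
$V[1](s)\in\overline{\cS_\Theta}$.

For $p>1$, the edges of the target are good for $V[p](s_1,\dots,s_p)$ by
the case $p=1$.  Distinct edges meet in a vertex or not at all, so the
spine is good by \eqref{lemma:mv}.  The result follows from
\eqref{prop:spine} and two-out-of-three.
\end{proof}

\section{Products with the Segal maps}\label{sec:segal}

In this section ``good'' refers to the class $\overline{\Se_C}$, and
$[i,j]$ denotes the set $\{i,\dots,j\}$.  Our goal is the following.

\begin{prop}\label{prop:segal}
The presentation $(\Theta C,\Se_C)$ is cartesian.
\end{prop}

The proof comes after two lemmas.  The first says that a simplex may be
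cut in two, and the second says the same of a product of simplices.

\begin{lemma}\label{lemma:overlap}
Let $V=V[p](H_1,\dots,H_p)$ and $0\leq i\leq j\leq p$.  Then the
inclusion $V_{[0,j]}\cup V_{[i,p]}\ra V$ is in $\overline{\Se_C}$.
\end{lemma}
\begin{proof}
Let $G\subseteq V$ be the spine.  It meets each of $V_{[0,j]}$,
$V_{[i,p]}$ and $V_{[i,j]}$ in its spine, so these three subobjects are
good for $G\ra V$ by \eqref{prop:spine}.  By \eqref{lemma:mv}, the
inclusion $G\ra V_{[0,j]}\cup V_{[i,p]}$ is in $\overline{\Se_C}$.  So
is $G\ra V$, and two-out-of-three applies.
\end{proof}

\begin{lemma}\label{lemma:cut}
Let $V=V[m](A)$, $Z=V[n](B)$ and $0\leq k\leq m$.  Then the inclusion
\[
f\colon\bigl(V_{[0,k]}\cup V_{[k,m]}\bigr)\times Z\ra V\times Z
\]
is in $\overline{\Se_C}$.
\end{lemma}
\begin{proof}
Put $Y=V\times Z$ and $P=[m]\times[n]$, and let $Q=\{k\}\times[n]$ be
the $k$th column of $P$.  For $J\subseteq Q$, let $J^*$ be the
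\dfn{star} of $J$, the set of points of $P$ comparable with every point
of $J$.  We show in three steps that $Y$ is good for $f$.

\emph{If a chain $S$ meets $Q$, then $Y_S$ is good.}  Write
$S=\{z_0<\dots<z_p\}$ and $S\cap Q=\{z_i,\dots,z_j\}$.  Then
\[
f^{-1}Y_S=Y_{\{z_0,\dots,z_j\}}\cup Y_{\{z_i,\dots,z_p\}},
\]
so the claim follows from \S\ref{subsec:chains}(2) and
\eqref{lemma:overlap}.

\emph{If $\varnothing\neq J\subseteq Q$, then $Y_{J^*}$ is good.}  Since
$J$ is a chain, a chain lies in $J^*$ exactly when its union with $J$ is
a chain.  By \S\ref{subsec:chains}(1), $Y_{J^*}$ is therefore the union
of the $Y_S$ over all chains $S\supseteq J$.  An intersection of such
chains is again a chain containing $J$, and so meets $Q$.  Apply the
first step and \eqref{lemma:mv}.

\emph{$Y$ is good.}  Every chain extends to a maximal one.  A maximal
chain goes from $(0,0)$ to $(m,n)$ by unit steps, so it contains some
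$w\in Q$, and then lies in $\{w\}^*$.  Hence
$Y=\bigcup_{w\in Q}Y_{\{w\}^*}$.  Since
$\bigcap_{w\in J}Y_{\{w\}^*}=Y_{J^*}$, the second step and
\eqref{lemma:mv} finish the proof.
\end{proof}

\begin{rem}
The stars are needed because two maximal chains may meet in a chain
which misses $Q$.  For $P=[2]\times[1]$ and $k=1$, the two chains along
the boundary meet in $\{(0,0),(2,1)\}$.
\end{rem}

\begin{proof}[Proof of \eqref{prop:segal}]
Let $V=V[m](A)$, with spine $G$, and let $Z=V[n](B)$.  By
\eqref{lemma:criterion} it suffices to show that $G\times Z\ra V\times Z$
is in $\overline{\Se_C}$.  We use induction on $m$, the map being an
identity for $m\leq1$.  For $m\geq2$, factor it as
\[
G\times Z\ra\bigl(V_{[0,m-1]}\cup V_{[m-1,m]}\bigr)\times Z\ra V\times Z.
\]
The first map is a pushout of the product of $Z$ with the spine
inclusion of $V_{[0,m-1]}$, which is an acyclic cofibration by
induction.  The second is in $\overline{\Se_C}$ by \eqref{lemma:cut}.
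\end{proof}

\section{Products with the completeness map}\label{sec:complete}

In this section we deduce the case of the completeness map from that of
the Segal maps.  Put $\cT=\Se_C\cup\Cpt_C$.

\begin{prop}\label{prop:complete}
For $Z=V[n](A_1,\dots,A_n)$, the projection $\pi\colon E\times Z\ra Z$
is in $\overline\cT$.
\end{prop}
\begin{proof}
For $n=0$ the map $\pi$ is in $\cT$, so let $n\geq1$.  Let
$Z_0=\coprod_iZ_{\{i\}}$, a coproduct of copies of $1$, and consider
\[
K=(E\times Z_0)\cup(E_{\{b\}}\times Z),
\]
with its inclusion $\iota\colon K\ra E\times Z$.  Thus $K$ is $Z$ with a
copy of $E$ attached at each vertex.  The map $\pi\iota\colon K\ra Z$ is
the pushout of $E\times Z_0\ra Z_0$ along the monomorphism
$E\times Z_0\ra K$, so it is in $\overline\cT$ by (H2).  Therefore
$\iota$ has a left inverse in the homotopy category of
$\sPsh(\Theta C)^\inj_\cT$.  It suffices to find a right inverse as
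well, since then $\iota$, and hence $\pi$, is invertible there.

Divide each edge of $Z$ into three, keeping its label on the middle
third:
\[
W=V[3n](1,A_1,1,\ 1,A_2,1,\ \dots,\ 1,A_n,1).
\]
Define $\rho\colon[3n]\ra[n]$ by $\rho(j)=i$ when $|j-3i|\leq1$.  For
$j\leq j'$, the hom object from $j$ to $j'$ in $W$ is the hom object
from $\rho(j)$ to $\rho(j')$ in $Z$, compatibly with composition.  So
$\rho$ gives a map $\rho\colon W\ra Z$, and $i\mapsto3i$ gives a section
$\sigma\colon Z\ra W$ of it.

Any function from the objects of an enriched category to $\{a,b\}$
extends uniquely to an enriched functor, and so gives a map from its
nerve to $E$.  Let $h\colon E\times W\ra E$ be given in this way by
\[
h(e,j)=\begin{cases}e&\text{if $3$ divides $j$,}\\
b&\text{otherwise,}\end{cases}
\]
and put
\[
r=(h,\rho\circ\mathrm{pr}_W)\colon E\times W\ra E\times Z.
\]
Then $r\circ(E\times\sigma)=\id$.

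Let $G\subseteq W$ be the spine.  We claim that $r$ carries $E\times G$
into $K$.  Consider an edge $W_{\{j-1,j\}}$.  If one of $j-1,j$ is
divisible by $3$, then $\rho(j-1)=\rho(j)$, and $r$ carries
$E\times W_{\{j-1,j\}}$ into $E\times Z_0$.  Otherwise $h$ takes the
value $b$ at all vertices of $E\times W_{\{j-1,j\}}$, and $r$ carries it
into $E_{\{b\}}\times Z$.

Thus $ru=\iota r'$, where $u\colon E\times G\ra E\times W$ is the
inclusion and $r'\colon E\times G\ra K$ is the restriction of $r$.  By
\eqref{prop:spine}, \eqref{prop:segal} and \eqref{lemma:criterion}(3),
the map $u$ is in $\overline{\Se_C}\subseteq\overline\cT$.  In the
homotopy category we therefore have
\[
\iota\circ r'\circ u^{-1}\circ(E\times\sigma)=r\circ(E\times\sigma)=\id,
\]
which gives the required right inverse.
\end{proof}

\section{Products with suspensions, and the main theorem}
\label{sec:suspension}

In this section we treat the remaining maps of $\cS_\Theta$.  This is
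the only place where the hypothesis on $(C,\cS)$ is used.

\begin{prop}\label{prop:suspension}
Let $(C,\cS)$ be cartesian.  For $s\in\cS$ and $Z=V[n](B)$, the map
$V[1](s)\times Z$ is in $\overline{\cS_\Theta}$.
\end{prop}
\begin{proof}
Write $f\colon Y\ra Y'$ for this map.  It is the identity on the set
$[1]\times[n]$ of vertices, so $f^{-1}Y'_S=Y_S$ for every subset $S$.
If $S$ is a nonempty chain, \S\ref{subsec:chains}(2) identifies
$Y_S\ra Y'_S$ with $V[p](s_1,\dots,s_p)$, where the $s_l$ are the
induced maps of hom objects.  Each $s_l$ is either an identity or the
product of $s$ with some of the $B_j$, so $s_l\in\overline\cS$ by
\eqref{lemma:criterion}(3).  By \eqref{prop:labels}, $Y'_S$ is good for
$f$.  So is $Y'_\varnothing=\varnothing$.  The subobjects $Y'_S$, for
$S$ a chain, cover $Y'$ and are closed under intersection.  Hence
\eqref{lemma:mv} shows that $Y'$ is good.
\end{proof}

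\begin{proof}[Proof of \eqref{thm:main}]
Every representable presheaf $Z$ on $\Theta C$ has the form $V[n](B)$.
The map $t\times Z$ is in $\overline{\cS_\Theta}$ for $t\in\Se_C$ by
\eqref{prop:segal}, for $t\in\Cpt_C$ by \eqref{prop:complete}, and for
$t\in V[1](\cS)$ by \eqref{prop:suspension}.  This is condition (2) of
\eqref{lemma:criterion}.
\end{proof}

\subsection{The model categories $\Theta_n\Sp_k$}

Let $\Theta_0$ be the terminal category and
$\Theta_{n+1}=\Theta(\Theta_n)$.  Put $\cT_{0,\infty}=\varnothing$ and
$\cT_{0,k}=\{\partial\Delta^{k+2}\ra\Delta^{k+2}\}$ for
$-2\leq k<\infty$, and let $\cT_{n+1,k}=(\cT_{n,k})_\Theta$.  Rezk's
$(n+k,n)$-$\Theta$-spaces are the fibrant objects of
$\Theta_n\Sp_k=\sPsh(\Theta_n)^\inj_{\cT_{n,k}}$.

\begin{cor}\label{cor:theta-n}
The model category $\Theta_n\Sp_k$ is cartesian for all $n\geq0$ and
$-2\leq k\leq\infty$.
\end{cor}
\begin{proof}
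For $n=0$ the only representable is $1$, so condition (2) of
\eqref{lemma:criterion} is automatic.  Now apply \eqref{thm:main}
repeatedly.
\end{proof}

The case $n=1$, $k=\infty$ is the cartesian property of the complete
Segal space model structure, first proved in \cite[Thm.~7.2]{Rez01}.

\begin{thebibliography}{Rez10b}

\bibitem[Ber07]{Ber07}
C.~Berger, \emph{Iterated wreath product of the simplex category and
iterated loop spaces}, Adv. Math. \textbf{213} (2007), 230--270.

\bibitem[BLR26]{BLR26}
T.~Blom, F.~Loubaton, and J.~Ruit, \emph{Day convolution for algebraic
patterns}, arXiv:2603.29815.

\bibitem[Dug01]{Dug01}
D.~Dugger, \emph{Universal homotopy theories}, Adv. Math. \textbf{164}
(2001), 144--176.

\bibitem[Gin18]{Gin18}
H.~Gindi, \emph{Rigidification and the coherent nerve for enriched
quasicategories}, arXiv:1810.10075.

\bibitem[Lur09]{Lur09}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies,
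vol.~170, Princeton University Press, 2009.

\bibitem[Our10]{Our10}
D.~Oury, \emph{Duality for Joyal's category $\Theta$ and homotopy
concepts for $\Theta_2$-sets}, Ph.D. thesis, Macquarie University, 2010.

\bibitem[Rez01]{Rez01}
C.~Rezk, \emph{A model for the homotopy theory of homotopy theory},
Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem[Rez10a]{Rez10a}
C.~Rezk, \emph{A cartesian presentation of weak $n$-categories}, Geom.
Topol. \textbf{14} (2010), 521--571; revised version, arXiv:0901.3602.

\bibitem[Rez10b]{Rez10b}
C.~Rezk, \emph{Correction to ``A cartesian presentation of weak
$n$-categories''}, Geom. Topol. \textbf{14} (2010), 2301--2304.

\end{thebibliography}

\end{document}
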